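\documentclass[]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}
\title[KMS states for typical covering maps]{Finiteness and classification of
KMS states on C*-algebras associated to typical covering maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For almost every covering map of a closed manifold onto itself with at least
two sheets, and for every strictly positive H\"older potential, the associated
C*-dynamical system has only finitely many extremal KMS states, all
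temperatures taken together. We classify these states by closed invariant sets
and show that they are of type ${\rm III}_\lambda$ with $0<\lambda\le1$. No
expansiveness, hyperbolicity or transitivity is assumed.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

When a one-parameter automorphism group of a C*-algebra is read as a time
evolution, its extremal KMS states are the pure phases of the system (see
\cite[\S 5.3]{br}). One wants to know at which temperatures there are phases
and what they are. A local homeomorphism $T$ of a compact space $X$ has a
groupoid $G$ and a C*-algebra $C^*(G)$ (see \cite{d,r}), on which a real
function $\varphi$ on $X$ defines such a group. Kumjian and Renault \cite{kr},
extending results on Cuntz and Cuntz-Krieger algebras (e.g.\ \cite{op,ev,ex}),
proved that there is exactly one KMS state if $T$ is positively expansive and
exact and $\varphi$ is strictly positive and H\"older continuous. Among closed
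manifolds, only the infranilmanifolds carry positively expansive maps (see
\cite{ah}). Our main result describes all the KMS states for almost every
non-invertible covering map of any closed manifold, with neither hypothesis
on $T$.

The result is as follows. Let $X$ be a closed connected manifold. We construct
a random $C^\infty$ diffeomorphism $g$ of $X$, as close to the identity as we
please. Given any $C^1$ covering map $T_0:X\to X$ with at least two sheets, put
$T=T_0\circ g^{-1}$. For a strictly positive $\varphi$ and a non-empty closed
set $K$ with $T^{-1}K=K$, let $\beta_K$ be the value of $\beta$ for which the
transfer operator of $-\beta\varphi$ has spectral radius one on $C(K)$. Call
$K$ \emph{critical} if $\beta_{K'}<\beta_K$ for every smaller set $K'$ of the
same kind. Theorems \ref{ae} and \ref{main} say that, almost surely and for all
strictly positive H\"older functions $\varphi$ at once, \emph{there are finitely
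many critical sets, each critical set $K$ is the support of exactly one KMS
state, its inverse temperature is $\beta_K$, and these are precisely the
extremal KMS states}. In particular there is a unique KMS state if $C^*(G)$ is
simple, or if $T$ is $C^2$ and preserves volume. Theorem \ref{type} shows that
the extremal states generate injective factors of type ${\rm III}_\lambda$,
$0<\lambda\le1$. Some maps have to be excluded: there are smooth coverings with
an interval of KMS temperatures, and exact ones with several KMS states.

The model for this classification is the theorem of Frobenius and Victory on
the non-negative eigenvectors of a reducible non-negative matrix (see
\cite{sch}), whose counterpart for the KMS states of finite graphs is given in
\cite{hlrs}. There finiteness is obvious. Here it is the main point, since $T$
may have uncountably many closed invariant sets, and since a KMS state need not
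correspond to the leading eigenvalue of the transfer operator on $C(X)$. We
construct a parametrix for transfer operators whose weights are cut off near an
invariant set, and deduce that $K\mapsto\beta_K$ is locally constant for the
Hausdorff metric. The parametrix is obtained from a moment estimate for sums
over inverse branches.

General descriptions of KMS states in terms of measures are due to Neshveyev
\cite{n} and Thomsen \cite{th1,th2}; they leave open how many such measures
there are. Beyond the expansive case this question has been studied for
rational maps by Denker and Urba\'nski \cite{du}, under the condition that the
pressure exceeds the supremum of the potential. The same inequality drives our
estimates, and it comes for free from the positivity of $\varphi$. Varandas and
Viana \cite{vv} and Castro and Varandas \cite{cv} treat maps which expand
outside a small region, and \cite{acs,js} treat non-uniformly hyperbolic maps
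of surfaces. Closest in spirit is the work of Tsujii, who proved that generic
partially hyperbolic surface endomorphisms have finitely many physical measures
\cite{ts1}, and that the transfer operator of the volume is quasi-compact for
virtually expanding maps \cite{ts2}. We owe to him the idea that small random
perturbations make different inverse branches independent enough to replace
expansion. A related regularizing effect is known for self-similar measures
which are perturbed independently at every step \cite{bar}; in our case the
same perturbation acts at all times. Our use of ``almost every'' is a form of
the prevalence of \cite{hsy}.

Section 2 introduces the invariant sets, a class of maps which we call regular,
and the parametrix. In Section 3 we prove that almost every covering map is
regular. Section 4 classifies the KMS states of regular maps and gives
examples. Section 5 finds their type from the centre of the crossed product.

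\section{Preliminaries}\label{pre}

Throughout, $X$ is a closed connected smooth Riemannian manifold of dimension
$D\ge1$ with distance $d$, and balls are closed. By a \emph{covering map} we
mean a $C^1$ local diffeomorphism $T:X\to X$ for which the number $q$ of
preimages of a point is at least two. We write $\|\cdot\|$ for the supremum
norm and the corresponding operator norm, and $\|\cdot\|_\gamma$ for the norm
of the space $C^\gamma(X)$ of complex H\"older functions, $0<\gamma<1$. A
weight $w\in C(X)$ has the transfer operator
$$
(L_wf)(x)=\sum_{Ty=x}w(y)f(y).
$$
Its spectral radius $r(w)=\inf_n\|L_w^n\|^{1/n}$ on $C(X)$ is upper
semicontinuous in $w$. We put $\cL_\psi=L_{e^\psi}$.

Let $G=\{(x,m-n,y):T^mx=T^ny\}$ be the groupoid of $T$. A continuous function
$\varphi>0$ defines the cocycle
$$
c_\varphi(x,m-n,y)=\sum_{i=0}^{m-1}\varphi(T^ix)-\sum_{j=0}^{n-1}\varphi(T^jy)
$$
and the automorphism group $\alpha_t(f)=e^{itc_\varphi}f$ of $C^*(G)$. A
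probability measure $\mu$ on $X$ is called \emph{$\beta$-conformal} if
$\cL_{-\beta\varphi}^*\mu=\mu$; as $q\ge2$, this forces $\beta>0$. By
\cite[Corollary 3.3]{kr} and \cite[Proposition 4.2]{r}, restriction to $C(X)$
is an affine bijection from the KMS states at inverse temperature $\beta$ onto
the $\beta$-conformal measures. The \emph{support} of a KMS state is that of
its measure. The KMS states at a given $\beta$ form a Choquet simplex whose
extreme points are the factor states in it (see \cite[Theorem 5.3.30]{br}).

Let $\cI$ be the set of non-empty closed subsets $K$ of $X$ with $T^{-1}K=K$.
Since $T$ is continuous and open, $\cI$ is compact for the Hausdorff metric.
The support of a conformal measure $\mu$ belongs to $\cI$, because an open set
$O$ has $\mu(O)>0$ exactly when $\mu(TO)>0$. For $K\in\cI$ the transfer
operators act on $C(K)$. For real $\psi$, let $P_K(\psi)$ be the logarithm of
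the spectral radius of $\cL_\psi$ on $C(K)$. (If $T$ is positively expansive
and exact, $P_X$ is the usual pressure, see \cite[Proposition 2.5]{kr}.) The
function $\beta\mapsto P_K(-\beta\varphi)$ takes the value $\log q$ at $0$ and
has slopes between $-\sup\varphi$ and $-\inf\varphi$. It therefore has a unique
zero $\beta_K$, and
\begin{equation}\label{bounds}
\frac{\log q}{\sup\varphi}\le\beta_K\le\frac{\log q}{\inf\varphi}.
\end{equation}
Note that $\beta_{K'}\le\beta_K$ if $K'\subset K$.

\begin{defn}
A set $K\in\cI$ is \emph{critical} for $\varphi$ if $\beta_{K'}<\beta_K$ for
every $K'\in\cI$ which is a proper subset of $K$.
\end{defn}

\begin{prop}\label{basic}
Let $K\in\cI$.
\begin{itemize}
\item[(i)] Some $\beta_K$-conformal measure is carried by $K$.
\item[(ii)] If $\psi\in C(X;{\bf R})$ and $P_K(\psi)<b$, there is a smooth
function $\chi:X\to[0,1]$, equal to one near $K$, such that
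$r(\chi e^\psi)<e^b$.
\item[(iii)] The function $K\mapsto\beta_K$ is upper semicontinuous on $\cI$.
\end{itemize}
\end{prop}
\begin{proof}
Assertion (i) is classical. Let $L=\cL_{-\beta_K\varphi}$ act on $C(K)$ and put
$A_z=\sum_{n\ge0}z^nL^n$. By positivity $\|A_z\|\le\|A_{|z|}1\|$. The spectrum
of $L$ meets the unit circle, so $\|A_z1\|\to\infty$ as $z\uparrow1$. If $A_z1$
attains its maximum at $x_z$, any limit point of the states
$u\mapsto A_zu(x_z)/\|A_z1\|$ is fixed by $L^*$.

For (ii), choose $m$ such that $\cL_\psi^m1<e^{mb}$ on $K$, and hence on an
open set $O\supset K$. Take $\chi$ with support in $T^{-1}O$. Then
$L_{\chi e^\psi}^m1$ vanishes off $O$, and so its norm is less than $e^{mb}$.
For (iii), let $\beta>\beta_K$ and apply (ii) with $\psi=-\beta\varphi$ and
$b=0$. Every $K'\in\cI$ on which $\chi=1$ has $P_{K'}(-\beta\varphi)<0$, that
is, $\beta_{K'}<\beta$.
\end{proof}

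For each $\delta\in(0,1)$ we fix a partition of unity $(\pi^\delta_\xi)$,
indexed by at most $C\delta^{-D}$ points $\xi$ of $X$, such that
$\pi^\delta_\xi$ is supported in $B(\xi,\delta)$ and
$\Lip\pi^\delta_\xi\le C/\delta$. Here $C$ depends only on $X$. Put
$$
Q^\delta f=\sum_\xi f(\xi)\pi_\xi^\delta,\qquad
\delta_k=\exp(-k^{1.5}),\qquad Q_k=Q^{\delta_k}.
$$
For a weight $w$ define $V_0(w)=1$ and
$$
V_k(w)=(1-Q_k)L_w^k\,V_{k-1}(w).
$$
Thus $V_k(w)$ applies the transfer operator about $k^2/2$ times, and on $k$
occasions discards a part of finite rank.

\begin{defn}\label{reg}
A covering map $T$ is \emph{regular} if for all $\gamma,\theta\in(0,1)$ there
is $c>0$ with the following property. Every element of the open set
$$
\Omega=\{w\in C^\gamma(X):\|w\|<\theta,\ r(|w|)<e^c\}
$$
has a neighbourhood in $C^\gamma(X)$ and a constant $C$ such that
$$
\|V_k(w')u\|\le Ce^{-ck^2}\|u\|_\gamma
$$
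for all $w'$ in this neighbourhood, all $k\ge0$ and all $u\in C^\gamma(X)$.
\end{defn}

It will be important that the weights may vanish and that $c$ does not depend
on their H\"older norm. We shall use the analytic Fredholm theorem (see
\cite[Theorem C.8]{dz}): if $F_s$ is a holomorphic family of compact operators
on a connected open subset of ${\bf C}$ and $1-F_s$ is invertible at one point,
then it is invertible off a closed discrete subset, and the inverse is
meromorphic with principal parts of finite rank.

\begin{prop}\label{param}
Let $T$ be regular and let $\Omega$ be as above. There are bounded operators
$U(w):C^\gamma(X)\to C(X)$ and compact operators $F(w)$ on $C^\gamma(X)$,
holomorphic in $w\in\Omega$, such that
\begin{equation}\label{id}
(1-L_w)U(w)=1-F(w).
\end{equation}
If $s\mapsto w_s$ is a holomorphic map from a connected open subset of
${\bf C}$ into $\Omega$ which has $0$ in the closure of its range, then
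$1-F(w_s)$ is invertible off a closed discrete subset, and
$$
R(w_s)=U(w_s)(1-F(w_s))^{-1}
$$
is meromorphic in $s$, has principal parts of finite rank and satisfies
$(1-L_{w_s})R(w_s)=1$.
\end{prop}
\begin{proof}
Omitting $w$ from the notation, put
$$
U=\sum_{k\ge1}(1+L+\dots+L^{k-1})V_{k-1},\qquad F=\sum_{k\ge1}Q_kL^kV_{k-1}.
$$
We have $\|L\|\le q$, and $Q_k:C(X)\to C^\gamma(X)$ has finite rank and norm
$O(\exp k^{1.5})$. So both series converge locally uniformly on $\Omega$, and
$F$ is compact. Their terms are polynomials in $w$. Summing the identities
$(1-L^k)V_{k-1}=V_{k-1}-V_k-Q_kL^kV_{k-1}$ gives \eqref{id}. Since $F(0)=0$,
the rest follows from the analytic Fredholm theorem.
\end{proof}

\section{Random perturbations}\label{random}

We first construct the random diffeomorphism. Cover $X$ by finitely many
relatively compact charts in which the volume is Lebesgue measure. For
$k\ge k_0$, where $k_0$ is large, put
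$$
\rho_k=\exp(-k^{1.1}),\qquad\sigma_k=\exp(-k^{1.2}),
$$
and let $Z_k$ be a maximal $\rho_k$-separated subset of $X$. For $a\in Z_k$
choose a chart containing $B(a,6\rho_k)$ and smooth vector fields
$E_{a,1},\dots,E_{a,D}$ with support in $B(a,5\rho_k)$, which are the
coordinate fields $\partial_i$ on $B(a,4\rho_k)$ and have $C^m$ norm
$O(\rho_k^{-m})$ for each $m$. If $D\ge2$ we take them free of divergence: with
$j\ne i$ and $H$ equal to $x_j-a_j$ times a cut-off function, use
$(\partial_jH)\partial_i-(\partial_iH)\partial_j$.

Let the vectors $t_a$, for $a$ in the disjoint union of the $Z_k$, be
independent, with $t_a$ uniformly distributed in $[-\sigma_k,\sigma_k]^D$ for
$a\in Z_k$. Let $g_k$ be the composition, in a fixed order, of the time-one
maps of the fields $\sum_it_{a,i}E_{a,i}$, $a\in Z_k$. Since
$\sum_k\sigma_k\rho_k^{-m}<\infty$ for every $m$, the limit
$$
g=\lim_{k\to\infty}g_{k_0}\circ\dots\circ g_k
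$$
exists in the $C^\infty$ topology. By taking $k_0$ large we ensure that $g$
always lies in a prescribed neighbourhood of the identity, and that every
finite or infinite composition of consecutive time-one maps in this product is
a $2$-bi-Lipschitz diffeomorphism. If $D\ge2$, then $g$ preserves volume. We
may also assume the following, where $\rho=\rho_k$.
\begin{itemize}
\item[(a)] The map $g_k$ and its partial compositions move points by at most
$\rho^2$. Hence $g_k(z)$ depends only on those $t_a$ with $d(a,z)\le6\rho$.
\item[(b)] If $a\in Z_k$, $z,z'\in B(a,2\rho)$ and ${\bf E}_a$ denotes
integration in $t_a$ alone, then for every bounded Borel function $h$
$$
|{\bf E}_ah(g_kz)-{\bf E}_ah(g_kz')|\le C\sigma_k^{-1}d(z,z')\|h\|.
$$
\end{itemize}
For (b), note that the factors which act before the one indexed by $a$ send
$z,z'$ to points of $B(a,3\rho)$ at distance at most $2d(z,z')$. That factor
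then translates these points by $t_a$ in the chart.

Fix a covering map $T_0$. In this section all transfer operators are those of
the random map $T=T_0\circ g^{-1}$. Given $k$, put
$$
\ell=\lceil k^{0.9}\rceil,\qquad n=(\ell+1)+\dots+k,
$$
so that $n\le k^2$ and $n\sim k^2/2$. For weights $f_1,\dots,f_n$, let
$Y(f_1,\dots,f_n)$ be the operator obtained from
$$
(1-Q_k)L^k\,(1-Q_{k-1})L^{k-1}\cdots(1-Q_{\ell+1})L^{\ell+1}
$$
when the $n$ copies of $L$ are replaced by $L_{f_1},\dots,L_{f_n}$. We call the
factor coming from $(1-Q_j)L^j$ the \emph{block of length $j$}. For a positive
weight $v$ put
$$
B_k(v)=\prod_{j=\ell+1}^k\max(1,\|L_v^j\|).
$$
If $|f_i|\le v$ for all $i$, then $\|Y(f_1,\dots,f_n)\|\le2^kB_k(v)$. The next
proposition improves this bound by an exponential factor.

\begin{prop}\label{moment}
Let $v$ be a Lipschitz function with $0<v\le\theta<1$ and let $M>0$. The
following holds for all large $k$. Let $x\in X$ and $u,f_1,\dots,f_n\in C(X)$
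be non-random, with $\|u\|\le1$ and $|f_i|\le v$. Suppose that all but at most
$k^{0.8}$ of the $f_i$ satisfy $\Lip f_i\le\exp(k^{1.25})$. Then
$$
{\bf P}\big(|Y(f_1,\dots,f_n)u(x)|>\theta^{n/3000}B_k(v)\big)\le e^{-Mn}.
$$
\end{prop}
\begin{proof}
Write $Y=Y(f_1,\dots,f_n)$ and $\rho=\rho_k$. Call a block \emph{moderate} if
all its weights satisfy the stated Lipschitz bound. We shall estimate
${\bf E}|Yu(x)|^p$ for a fixed even integer $p$ and large $k$.

\emph{Step 1: reduction to one scale.} Write $g=g'\circ g_k\circ g''$ and
condition on all the variables except the $t_a$ with $a\in Z_k$. After
conjugating everything by $g'$ we may assume that $T=S\circ g_k^{-1}$, where
$S=(g')^{-1}\circ T_0\circ(g'')^{-1}$ is not random. The conjugation at most
doubles Lipschitz constants, and $1-Q_j$ now has the form
$$
(1-Q_j)h(y)=\sum_{x'}b_j(y,x')h(x'),\qquad
\sum_{x'}b_j(y,x')=0,\quad\sum_{x'}|b_j(y,x')|\le2,
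$$
where $x'$ runs over a finite subset of $B(y,2\delta_j)$. There are
$\Lambda\ge2$ and $r_0>0$, depending only on $T_0$, such that $S$ and $T$ are
$\Lambda$-Lipschitz, are injective on balls of radius $r_0$, and have
$\Lambda$-Lipschitz inverse branches on such balls. Hence distinct preimages of
a point under $S^j$ or $T^j$ are at least $r_0\Lambda^{-j}$ apart. We shall use
freely that $\Lambda^{mk}\sqrt\rho\to0$ for each fixed $m$, and that
$\delta_j\le\exp(-k^{1.35})$ for $j>\ell$.

\emph{Step 2: labelling the inverse branches.} Partition $X$ into
$O(\rho^{-2D})$ Borel sets $A$ of diameter at most $\rho^2$, and choose points
$c_A\in A$. An \emph{edge} of length $j$ is a pair $e=(A,y)$ with $S^jy=c_A$;
we call $y$ its \emph{end}. For $j\le k$ there are $\exp O(k^{1.1})$ such
edges. Let $s_i$ be the inverse branch of $S$ which sends $S^{j-i+1}y$ to
$S^{j-i}y$. For $x'\in B(c_A,2\rho^2)$ put
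$$
x'_0=x',\qquad z'_i=s_i(x'_{i-1}),\qquad x'_i=g_k(z'_i)\qquad(1\le i\le j).
$$
Then $Tx'_i=x'_{i-1}$. By (a) and induction, $z'_i$ and $x'_i$ lie within
$3\Lambda^i\rho^2\le\rho$ of $S^{j-i}y$. The $q^j$ choices of $y$ therefore give
distinct points $x'_j$, and these are all the points of $T^{-j}x'$. So the
block of length $j$, with weights $f'_1,\dots,f'_j$ say, is the sum over the
edges of length $j$ of the operators
$$
W_eh(\zeta)=1_A(\zeta)\sum_{x'}b_j(\zeta,x')f'_1(x'_1)\cdots f'_j(x'_j)h(x'_j).
$$
They act on bounded Borel functions and have norm at most $2$. By (a), $W_e$
depends only on those $t_a$ for which $a$ is within $7\rho$ of some $S^iy$ with
$0\le i<j$.

Choose $a(e)\in Z_k$ within $\rho$ of $y$. Suppose that the block is moderate
and that $d(y,S^iy)>8\rho$ for $0<i<j$. Then $x'_1,\dots,x'_{j-1}$ and $z'_j$
do not depend on $t_{a(e)}$, and they are $\Lambda^k$-Lipschitz functions
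of $x'$. From $\sum_{x'}b_j(\zeta,x')=0$ and from (b), applied to $f'_jh$, we
get
\begin{equation}\label{cancel}
\|{\bf E}_{a(e)}W_e\|\le C\big(k\exp(k^{1.25})+\sigma_k^{-1}\big)
\Lambda^k\delta_j\le\exp(-k^{1.3}).
\end{equation}

\emph{Step 3: the terms which cancel.} Write $|Yu(x)|^p$ as a product of $p$
factors, half of them conjugated, and expand every block into edges. This gives
a sum over sequences $(e_1,\dots,e_N)$, $N=p(k-\ell)$, in which the blocks are
listed factor by factor, and from left to right within a factor. Let $j_\nu$ be
the length of $e_\nu$ and $y_\nu$ its end. Call the index $\nu$ \emph{isolated}
if
$$
d(y_\nu,S^iy_{\nu'})>8\rho\quad\hbox{whenever }1\le\nu'\le N,\
0\le i<j_{\nu'},\ (\nu',i)\ne(\nu,0).
$$
Call it \emph{free} if it is isolated and its block is moderate. These notions
depend only on the sequence of edges and not on the random variables.

If $\nu$ is free, $t_{a(e_\nu)}$ occurs in no $W_{e_{\nu'}}$ with $\nu'\ne\nu$.
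Each term of the sum is linear or antilinear in each $W_{e_\nu}$. Integrating
it in these variables thus replaces $W_{e_\nu}$ by
${\bf E}_{a(e_\nu)}W_{e_\nu}$ for all free $\nu$. By \eqref{cancel}, the
sequences with at least $pk/4$ free indices contribute to ${\bf E}|Yu(x)|^p$ at
most
\begin{equation}\label{good}
\exp\big(O(pk^{2.1})-pk^{2.3}/4\big)\le\exp(-k^{2.2}).
\end{equation}

\emph{Step 4: the other terms have many returns.} Put $y_0=x$. Let $\nu^-=0$ if
$\nu$ is the first index of its factor, and $\nu^-=\nu-1$ otherwise. By Step 2,
a term vanishes unless
\begin{equation}\label{adj}
d(S^{j_\nu}y_\nu,y_{\nu^-})\le2\rho\quad\hbox{for all }\nu,
\end{equation}
and we assume this. Call $\nu\ge1$ a \emph{return} if
$d(y_\nu,S^iy_{\nu'})\le\sqrt\rho$ for some $0\le\nu'<\nu$ and $0\le i\le k$.
Call it \emph{marked} if $\nu^-=0$, or if $\nu$ or $\nu^-$ is a return. We make
two observations.

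First, if $d(y_\nu,S^iy_\nu)\le\Lambda^{4k}\rho$ for some $1\le i\le k$, then
$\nu$ is a return. Indeed, let $m$ be the least multiple of $i$ with
$m\ge j_\nu$. Then $d(y_\nu,S^my_\nu)\le k\Lambda^{5k}\rho$. By \eqref{adj},
$S^my_\nu$ is within $2\Lambda^k\rho$ of $S^{m-j_\nu}y_{\nu^-}$, and
$m-j_\nu<k$.

Second, let $\nu,\nu'\ge1$, $0\le i<j_{\nu'}$ and $(\nu',i)\ne(\nu,0)$. If
$d(y_\nu,S^iy_{\nu'})\le\Lambda^{2k}\rho$, then $\nu$ or $\nu'$ is marked. This
is clear if $\nu'<\nu$, and it follows from the first observation if
$\nu'=\nu$. If $\nu'>\nu$ and $\nu'$ is not the first index of its factor, then
\eqref{adj} gives
$$
d(S^{j_{\nu'}-i}y_\nu,y_{\nu'-1})\le\Lambda^{4k}\rho .
$$
So $\nu'-1$ is a return, by definition if $\nu'-1>\nu$ and by the first
observation if $\nu'-1=\nu$.

Call $\nu$ \emph{long} if $j_\nu>k/2$. Let $\nu$ be long, unmarked and not
isolated. Choose $(\nu',i)\ne(\nu,0)$ with $i<j_{\nu'}$ and
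$d(y_\nu,S^iy_{\nu'})\le8\rho$. By the second observation $\nu'$ is marked.
Suppose that two different such indices $\nu_1,\nu_2$ have the same $\nu'$, and
exponents with $0\le i_1-i_2<k/2$. Then
$d(y_{\nu_1},S^{i_1-i_2}y_{\nu_2})\le\Lambda^{2k}\rho$ and
$i_1-i_2<j_{\nu_2}$, contrary to the second observation. Hence each marked
$\nu'$ is chosen at most twice. If there are $s$ returns, there are at most
$2s+p$ marked indices, and so at most $3(2s+p)$ long indices which are not
isolated.

There are at least $pk/2$ long indices, and at most $pk^{0.8}$ indices whose
block is not moderate. If fewer than $pk/4$ indices are free, it follows that
$3(2s+p)\ge pk/4-pk^{0.8}$, and so $s\ge pk/25$. Each length occurs only $p$
times. The sum of the lengths of the returns is therefore at least
$s^2/2p\ge pk^2/1250$.

\emph{Step 5: the weight of the returns.} We bound the terms of Step 4 in
absolute value, for each fixed value of the random variables. Expand the $W_e$
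into point evaluations. The sum of the absolute values is then at most the
total weight of a set of histories of the following kind. Put $\zeta_0=x$. For
$\nu=1,\dots,N$ in turn, with $j=j_\nu$, choose a point $x'$ and a point
$\zeta_\nu\in T^{-j}x'$, with weight
$$
|b_j(\zeta_{\nu^-},x')|\,v(\zeta_\nu)v(T\zeta_\nu)\cdots v(T^{j-1}\zeta_\nu).
$$
The weight of a history is the product of the weights of its choices. The
choices up to $\nu$ determine $e_\nu$, and $d(\zeta_\nu,y_\nu)\le\rho$.

Given the earlier choices, those at stage $\nu$ have total weight at most
$2\|L_v^j\|$. For $\nu$ to be a return, $\zeta_\nu$ must lie in one of at most
$N(k+1)$ balls of radius $2\sqrt\rho$ which are determined by the earlier
choices. Each ball contains at most one point of $T^{-j}x'$. So the choices
which make $\nu$ a return have total weight at most
$2N(k+1)\theta^j\le\theta^{j/2}$. There are at most $2^N$ possible sets of
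returns. Hence the terms with fewer than $pk/4$ free indices add up to at most
\begin{equation}\label{bad}
4^NB_k(v)^p\,\theta^{pk^2/2500}.
\end{equation}

Let $B^*$ be the supremum of $B_k(v)$ over the $t_a$, $a\in Z_k$. When these
variables change, the points $x'_i$ of Step 2 move by at most $2\rho$, so
$\|L_v^j\|=\|L_v^j1\|$ changes by a factor of at most $(1+C\rho)^k\le2$. Thus
$B^*\le2^kB_k(v)$ always. By \eqref{good} and \eqref{bad},
$$
{\bf E}|Yu(x)|^p\le2\big(4^kB^*\theta^{n/2500}\big)^p.
$$
By Markov's inequality, the conditional probability of the event in the
statement is at most $2(8^k\theta^{n/15000})^p$. This is less than $e^{-Mn}$ if
first $p$ and then $k$ are large. All bounds are uniform in the variables on
which we conditioned.
\end{proof}

\begin{thm}\label{ae}
For every covering map $T_0$ of $X$, the map $T=T_0\circ g^{-1}$ is almost
surely regular. In particular, regular maps are dense in the space of $C^m$
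covering maps for $1\le m\le\infty$.
\end{thm}
\begin{proof}
The point is to treat all H\"older weights at once. Fix rational numbers
$\gamma',\theta\in(0,1)$. Any $f\in C^{\gamma'}(X)$ is the uniformly convergent
sum of
$$
f^{(1)}=Q^{e^{-1}}f,\qquad
f^{(l)}=\sum_{\xi,\xi'}\big(f(\xi)-f(\xi')\big)\,
\pi_\xi^{e^{-l}}\pi_{\xi'}^{e^{-l+1}}\quad(l\ge2).
$$
Thus $f^{(l)}$ is a linear combination, with coefficients of modulus at most
$4e^{-\gamma'l}\|f\|_{\gamma'}$, of the members of a fixed partition of unity
$\mathcal B_l$. This partition has $O(e^{2Dl})$ members, with Lipschitz
constants $O(e^l)$.

Choose $A$ large, and then $\kappa\in(0,1)$ small, so that
\begin{equation}\label{kappa}
e^{(A+D)\kappa}\Big(1+\sum_{l\ge1}|\mathcal B_l|e^{-Al}\Big)<\theta^{-1/6000}.
\end{equation}
Next choose $\eta\in(0,1/4)$ with
$1+4\eta\sum_{l\ge1}e^{-\gamma'l/2}\le e^{\gamma'\kappa/4}$, and define $c$ by
$$
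4c=\min\big(\gamma'\kappa/4,\ \log(1/\theta)/6000\big).
$$
These constants depend only on $X$, $\gamma'$ and $\theta$.

Let $w_0$ belong to a countable $C^1$-dense set of smooth functions, and let
$\epsilon>0$ be rational with $v=|w_0|+\epsilon\le\theta$. Call $w_0$ a
\emph{letter} of level $0$, and call $\epsilon\pi$, for $\pi\in\mathcal B_l$, a
letter of level $l$. All letters are bounded in modulus by $v$. A word
$(f_1,\dots,f_n)$ of letters is \emph{light} if its levels add up to at most
$\kappa n$. There are at most
$e^{A\kappa n}(1+\sum_l|\mathcal B_l|e^{-Al})^n$ light words. Put
$\delta=e^{-\kappa n}$. By \eqref{kappa}, for large $k$ there are at most
$\theta^{-n/6000}$ pairs consisting of a light word and a function
$\pi^\delta_\xi$.

Since $\kappa n\le k^2$, a light word satisfies the Lipschitz hypothesis of
Proposition \ref{moment} when $k$ is large. Moreover each $L_{f_i}$ and each
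$1-Q_j$, $j\le k$, is bounded by a non-random constant for the norm
$\|h\|+e^{-2n}\Lip h$. So $Y(f_1,\dots,f_n)\pi^\delta_\xi$ has Lipschitz
constant $e^{O(n)}$, and its norm is determined up to $\theta^n$ by its values
on a fixed set of $e^{O(n)}$ points. Apply Proposition \ref{moment}, with $M$
large, and the Borel-Cantelli lemma. Almost surely, for all large $k$ and all
the above pairs,
\begin{equation}\label{light}
\|Y(f_1,\dots,f_n)\pi^\delta_\xi\|\le2\theta^{n/3000}B_k(v).
\end{equation}
We fix $g$ for which this holds for each of the countably many choices of
$\gamma',\theta,w_0,\epsilon$, and show that $T$ is regular.

In Definition \ref{reg} we may assume that $\theta$ is rational. Take a
rational $\gamma'<\gamma$ and the corresponding $c$, and let $w\in\Omega$.
Choose a rational $\epsilon$ with $\|w\|+2\epsilon<\theta$ and
$r(|w|+2\epsilon)<e^c$. Since $\gamma'<\gamma$, we can choose $w_0$ with
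$\|w-w_0\|_{\gamma'}<\eta\epsilon$. Then $v\le\theta$ and $r(v)<e^c$, so that
$B_k(v)\le e^{cn+O(k)}$.

Let $w'=w_0+f$ with $\|f\|_{\gamma'}<\eta\epsilon$; such $w'$ fill a
neighbourhood of $w$. Put $f^{(0)}=w_0$. By multilinearity,
$$
Y(w',\dots,w')=\sum_{l_1,\dots,l_n\ge0}Y(f^{(l_1)},\dots,f^{(l_n)}).
$$
For $l\ge1$ we have $|f^{(l)}|\le4\eta e^{-\gamma'l}v$. So the terms with
$\sum l_i>\kappa n$ have total norm at most
$$
2^kB_k(v)\,e^{-\gamma'\kappa n/2}\Big(1+4\eta\sum_{l\ge1}e^{-\gamma'l/2}\Big)^n
\le2^kB_k(v)e^{-4cn}.
$$
The remaining terms add up to a combination of the operators of light words,
with coefficients of modulus at most one. By \eqref{light}, this combination
sends $Q^\delta u$ to a function of norm at most
$2\theta^{n/6000}B_k(v)\|u\|$. Finally $|w'|\le v$ and
$\|u-Q^\delta u\|\le e^{-\gamma'\kappa n}\|u\|_{\gamma'}$. Altogether
$$
\|Y(w',\dots,w')u\|\le e^{-3cn+O(k)}\|u\|_{\gamma'}.
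$$

Now $V_k(w')=Y(w',\dots,w')V_\ell(w')$. The operators $L_{w'}$ and $1-Q_j$,
$j\le\ell$, are uniformly bounded for the norm
$\|h\|+\delta_\ell\|h\|_{\gamma'}$. So $V_\ell(w')$ has norm
$e^{O(\ell^2)}=e^{o(k^2)}$ on $C^{\gamma'}(X)$. Since $n\sim k^2/2$, the
estimate of Definition \ref{reg} follows, uniformly in $w'$.
\end{proof}

\section{KMS states}\label{C*}

Let $T$ be regular and let $\varphi\in C^\gamma(X)$ be strictly positive. By
\eqref{bounds} there is $\theta<1$ such that $\|e^{-\beta_K\varphi}\|<\theta$
for all $K\in\cI$. Let $c$ and $\Omega$ be as in Definition \ref{reg}. Given
$K\in\cI$, Proposition \ref{basic} provides a cut-off function $\chi$, equal to
one near $K$, with $r(\chi e^{-\beta_K\varphi})<e^c$. Put
$$
w_s=\chi e^{-s\varphi}\qquad(s\in{\bf C}).
$$
For some $\epsilon>0$ we have $zw_s\in\Omega$ whenever $|z|<1+\epsilon$ and
$\re s>\beta_K-\epsilon$. Moreover $w_s\to0$ in $C^\gamma(X)$ as $s\to+\infty$.
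So Proposition \ref{param} applies both to $s\mapsto w_s$ and to
$z\mapsto zw_s$. If $\chi=1$ on $K'\in\cI$, then $L_{w_s}$ acts on $C(K')$ as
$\cL_{-s\varphi}$, and its spectral radius there is less than one for
$\re s>\beta_{K'}$. Hence, wherever $R(w_s)$ is defined,
\begin{equation}\label{series}
R(w_s)u=\sum_{n\ge0}\cL_{-s\varphi}^nu\quad\hbox{on }K',
\qquad\hbox{if }\re s>\beta_{K'}.
\end{equation}
Thus a single meromorphic function with values in $C(X)$ continues these series
for all invariant sets near $K$.

\begin{prop}\label{local}
Let $T$ and $\varphi$ be as above and let $K\in\cI$.
\begin{itemize}
\item[(i)] There is a non-zero $h\ge0$ in $C(K)$ with
$\cL_{-\beta_K\varphi}h=h$.
\item[(ii)] There is a neighbourhood $\mathcal N$ of $K$ in $\cI$ such that
$\beta_{K'}=\beta_K$ for all $K'\in\mathcal N$, and such that the
$\beta_K$-conformal measures with support in $\mathcal N$ span a space of
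finite dimension.
\end{itemize}
\end{prop}
\begin{proof}
Write $\beta=\beta_K$. By Proposition \ref{basic}(i), $1-\cL_{-\beta\varphi}$
is not invertible on $C(K)$. So the norm of $(1-\cL_{-s\varphi})^{-1}$ on
$C(K)$ tends to infinity as $s\downarrow\beta$. This operator is positive, and
by \eqref{series} its norm is that of $(R(w_s)1)|_K$. The latter function of
$s$ therefore has a pole at $\beta$, of order $m\ge1$ say. Then
$$
h=\lim_{s\downarrow\beta}\,(s-\beta)^m(R(w_s)1)|_K
$$
has the properties in (i).

Now $h$ is the restriction of a Laurent coefficient $\tilde h\in C(X)$ of
$R(w_s)1$. Let $K'\in\cI$ be close to $K$. Then $\chi=1$ on $K'$, and $K'$
meets the open set where $\tilde h\ne0$. So $(R(w_s)1)|_{K'}$ has a pole at
$\beta$, and \eqref{series} shows that $\beta_{K'}\ge\beta$.

If $\mu$ is $s$-conformal for some $s\ge\beta$ and $\chi=1$ on its support,
then $\mu\circ L_{w_s}=\mu$. By \eqref{id},
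\begin{equation}\label{kill}
\mu\circ(1-F(w_s))=0\quad\hbox{on }C^\gamma(X).
\end{equation}
Since $K'$ carries a $\beta_{K'}$-conformal measure, $1-F(w_s)$ is not
invertible at $s=\beta_{K'}$. But it is invertible for all $s$ in some interval
$(\beta,\beta+\epsilon')$, and $\beta_{K'}<\beta+\epsilon'$ for $K'$ close to
$K$ by Proposition \ref{basic}(iii). Hence $\beta_{K'}=\beta$. The last
assertion follows from \eqref{kill}, because the range of $1-F(w_\beta)$ has
finite codimension.
\end{proof}

\begin{prop}\label{abel}
Let $T$ and $\varphi$ be as above, and let $\mu$ be a $\beta_K$-conformal
measure with support $K$.
\begin{itemize}
\item[(i)] If $\re s=\beta_K$, the limit
$$
\Pi_su=\lim_{z\uparrow1}\,(1-z)\sum_{n\ge0}z^n\cL_{-s\varphi}^nu
$$
exists in $C(K)$ for every $u\in C^\gamma(X)$, and $\Pi_s$ has finite rank.
\item[(ii)] If $\mu$ is extremal, no other $\beta_K$-conformal measure is
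carried by $K$.
\end{itemize}
\end{prop}
\begin{proof}
For $|z|<1$ the series equals $(R(zw_s)u)|_K$, which is meromorphic near $z=1$.
Since $\cL_{-s\varphi}$ is a contraction of $L^1(\mu)$, the norm of the series
in $L^1(\mu)$ is at most $\|u\|/(1-|z|)$. As $C(K)$ embeds in $L^1(\mu)$, the
pole at $z=1$ is at most simple. This proves (i), because the principal parts
of $R(zw_s)$ have finite rank.

For (ii), write $\Pi=\Pi_{\beta_K}$. This operator is positive, it satisfies
$\Pi\cL_{-\beta_K\varphi}=\Pi$, and $\nu\circ\Pi=\nu$ for every
$\beta_K$-conformal measure $\nu$ carried by $K$. Let $f\in C(K)$ with
$0\le f\le1$. The functional $u\mapsto\mu(f\,\Pi u)$ defines a positive measure
which is dominated by $\mu$ and fixed by $\cL_{-\beta_K\varphi}^*$. By
extremality it is a multiple of $\mu$, so
$\mu(f\,\Pi u)=\mu(f\,\Pi1)\mu(u)$. Since $f$ is arbitrary and $\supp\mu=K$, we
get $\Pi u=\mu(u)\Pi1$ everywhere on $K$. Integrating against $\nu$ gives
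$\nu=\mu$.
\end{proof}

We come to the main result. By Theorem \ref{ae}, it applies to almost every
perturbation of any covering map.

\begin{thm}\label{main}
Let $T:X\to X$ be a regular covering map. Let $\varphi\in C(X;{\bf R})$ be
strictly positive and let $\alpha$ be the associated automorphism group of
$C^*(G)$.
\begin{itemize}
\item[(i)] A KMS state with support $K$ has inverse temperature $\beta_K$.
Hence KMS states exist at $\beta$ if and only if $P_K(-\beta\varphi)=0$ for
some $K\in\cI$.
\item[(ii)] If $\varphi$ is H\"older continuous, then $\alpha$ has only
finitely many extremal KMS states, all inverse temperatures taken together.
\item[(iii)] If $\varphi$ is H\"older continuous, taking supports is a
bijection from the extremal KMS states onto the critical sets. The KMS states
at inverse temperature $\beta$ form a simplex whose vertices correspond to the
critical sets $K$ with $\beta_K=\beta$.
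\end{itemize}
\end{thm}
\begin{proof}
For (i), let $\mu$ be $\beta$-conformal with support $K$. From
$\mu(\cL_{-\beta\varphi}^n1)=1$ we get $P_K(-\beta\varphi)\ge0$, that is,
$\beta\le\beta_K$. Suppose that $\beta<\beta_K$. Choose a smooth $\varphi'$
with $(\beta/\beta_K)\varphi<\varphi'\le\varphi$, and let $\beta'$ solve
$P_K(-\beta'\varphi')=0$. Then $\beta'\ge\beta_K$, so
$\beta'\varphi'>\beta\varphi$. Proposition \ref{local}(i) gives a non-zero
$h\ge0$ in $C(K)$ which is fixed by $\cL_{-\beta'\varphi'}$. Thus
$\cL_{-\beta\varphi}h\ge\lambda h$ for some $\lambda>1$, and
$\mu(h)\ge\lambda\mu(h)$. This is impossible, since $\mu(h)>0$. So
$\beta=\beta_K$. Conversely, every $\beta_K$ occurs by Proposition
\ref{basic}(i).

For (ii), cover the compact space $\cI$ by finitely many of the neighbourhoods
of Proposition \ref{local}(ii). By (i), conformal measures exist for only
finitely many $\beta$, and for each $\beta$ they span a space of finite
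dimension. A Choquet simplex of finite dimension has finitely many extreme
points.

For (iii), let $\mu$ be an extremal conformal measure with support $K$. By (i)
and Proposition \ref{abel}(ii), it is the only $\beta_K$-conformal measure
carried by $K$. So $K$ determines $\mu$. If $K'\in\cI$ is a proper subset of
$K$, it carries a $\beta_{K'}$-conformal measure, and this is not $\mu$. Hence
$\beta_{K'}<\beta_K$, and $K$ is critical. Conversely, let $K$ be critical. The
$\beta_K$-conformal measures carried by $K$ form a non-empty closed face of the
simplex at $\beta_K$. An extreme point of this face has a support $K'\subset K$
with $\beta_{K'}=\beta_K$, by (i). So $K'=K$.
\end{proof}

\begin{cor}\label{unique}
Let $T$ be a regular covering map.
\begin{itemize}
\item[(i)] The set $\cI$ has finitely many minimal elements, and they are in
bijection with the extremal KMS states of the gauge action.
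\item[(ii)] If $G$ is minimal, and in particular if $C^*(G)$ is simple, every
strictly positive H\"older function gives exactly one KMS state.
\item[(iii)] If $T$ is $C^2$ and preserves volume, then $G$ is minimal.
\end{itemize}
\end{cor}
\begin{proof}
For $\varphi=1$ we have $\beta_K=\log q$ for all $K$, so the critical sets are
the minimal ones. This gives (i). In (ii) we have $\cI=\{X\}$. For (iii), take
$\varphi=\log|\det DT|$. Invariance of the volume means that
$\cL_{-\varphi}1=1$. Hence $\varphi>0$ and $\beta_K=1$ for all $K$, and again
the critical sets are the minimal ones. The normalized volume is $1$-conformal,
so $X$ is the union of the supports of the extremal conformal measures. These
are finitely many disjoint closed sets. Since $X$ is connected, it is one of
them.
\end{proof}

The first two examples show that regularity cannot be omitted, even for exact
maps. The third shows that there is no universal bound on the number of
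temperatures.

\begin{ex}
Let ${\bf T}={\bf R}/{\bf Z}$, let $T_0(x,y)=(2x,y)$ on ${\bf T}^2$ and let
$\varphi$ be a non-constant positive smooth function of $y$. Lebesgue measure
on ${\bf T}\times\{y\}$ is $\beta$-conformal for $\beta=\log2/\varphi(y)$. So
there is an interval of inverse temperatures. On the other hand
$T_0\circ g^{-1}$ preserves area, and so almost surely it has a single KMS
state.
\end{ex}

\begin{ex}
Furstenberg \cite{f} constructed a minimal smooth diffeomorphism of ${\bf T}^2$
which is not uniquely ergodic. Let $(\Phi_t)$ be its suspension flow, on a
manifold $M$. Choose a smooth $\tau:{\bf T}\to{\bf R}$ with the values
$0,1,\sqrt2$ on $[0,\frac16]$, $[\frac26,\frac36]$, $[\frac46,\frac56]$
respectively, and put $T(x,y)=(6x,\Phi_{\tau(x)}y)$. For each $\Phi$-invariant
probability measure, its product with Lebesgue measure is conformal for
$\varphi=1$ and $\beta=\log6$. So the gauge action has more than one KMS state.

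Yet $T$ is exact, that is, some iterate maps any given non-empty open set onto
the whole space. Indeed, some image of the set contains
$[0,6^{-m}]\times O$ with $O$ open and non-empty. After $m$ more steps it
contains ${\bf T}\times O$, and after $n$ further steps it contains
${\bf T}\times\bigcup_{i+j\le n}\Phi_{i+j\sqrt2}\,O$, where $i,j\ge0$. The gaps
between the numbers $i+j\sqrt2$ tend to zero and $\Phi$ is minimal, so the
union is $M$ for large $n$.
\end{ex}

\begin{ex}
Let $f$ be a diffeomorphism of the circle with disjoint closed arcs
$J_1,\dots,J_m$ such that $f^{-1}J_i$ lies in the interior of $J_i$. Put
$T_0(x,y)=(2x,f(y))$ and $N_i={\bf T}\times J_i$. For $g$ close to the
identity, $T=T_0\circ g^{-1}$ satisfies $T^{-1}N_i\subset N_i$, and so
$K_i=\bigcap_nT^{-n}N_i$ belongs to $\cI$. If $\varphi$ has the constant value
$\lambda_i$ on $N_i$, there is a KMS state at each of the inverse temperatures
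$\log2/\lambda_i$.
\end{ex}

\begin{rem}
Strictly negative $\varphi$ are covered by changing the sign of $\beta$. We
have not treated potentials which vanish or change sign, for which the bound
$\|e^{-\beta\varphi}\|<1$ used in Proposition \ref{moment} fails. Nor have we
shown that the conclusions of Theorem \ref{main} hold on an open and dense set
of maps.
\end{rem}

\section{The crossed product}\label{cp}

Let $\omega$ be an extremal KMS state at inverse temperature $\beta$, with
measure $\mu$ and support $K$. The factor $\mathcal M=\pi_\omega(C^*(G))''$ is
injective, since $C^*(G)$ is nuclear (see \cite{r}). For $m\ge1$, the map $T^m$
is the identity on its fixed point set and has Jacobian larger than one with
respect to $\mu$, so this set is null. Thus $\mathcal M$ is the von Neumann
algebra of the orbit equivalence relation of $G$ on $(K,\mu)$. The centre of
its crossed product by the modular group is then the algebra $\mathcal Z$ of
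all $\Psi\in L^\infty(K\times{\bf R},\mu\times dt)$ such that
$$
\Psi(Tx,t+\beta\varphi(x))=\Psi(x,t)\quad\hbox{a.e.},
$$
and translation in $t$ is an ergodic flow on $\mathcal Z$, the flow of weights.
The factor is of type ${\rm III}_1$ when $\mathcal Z={\bf C}$, and of type
${\rm III}_\lambda$, $0<\lambda<1$, when the flow has least period
$-\log\lambda$ (see \cite{fm} and \cite[Chapters XII, XIII]{ta}).

\begin{thm}\label{type}
Let $T$ be a regular covering map, let $\varphi$ be strictly positive and
H\"older continuous, and let $\omega$ be an extremal KMS state with
support $K$.
\begin{itemize}
\item[(i)] The factor $\mathcal M$ is of type ${\rm III}_\lambda$ for some
$\lambda\in(0,1]$.
\item[(ii)] Suppose that $K$ is minimal in $\cI$. Then $\lambda<1$ if and only
if there are a real $\tau\ne0$ and a continuous function $f$ of modulus one on
$K$ with $f=e^{i\tau\beta\varphi}\,f\circ T$. In particular $\lambda=1$ if the
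sums of $\varphi$ over two periodic orbits in $K$ have an irrational ratio.
\end{itemize}
\end{thm}
\begin{proof}
Let $w_s$ be as in Section \ref{C*} and put $s(\tau)=\beta+i\beta\tau$. The set
$E$ of real $\tau$ for which $1-F(w_{s(\tau)})$ is not invertible is closed and
discrete. Define an operator on $L^1(\mu\times dt)$ by
$$
\tilde\cL H(x,t)=\sum_{Ty=x}e^{-\beta\varphi(y)}H(y,t-\beta\varphi(y)).
$$
Since $\mu$ is conformal, $\int\Psi\,\tilde\cL H=\int\Psi H$ for all
$\Psi\in\mathcal Z$. Given $u\in C^\gamma(X)$ and a smooth function $b$ with
compact support in ${\bf R}\setminus E$, put
$$
\hat b(t)=\int b(\tau)e^{i\tau t}d\tau,\qquad
H(x,t)=\int b(\tau)e^{i\tau t}\big(R(w_{s(\tau)})u\big)(x)\,d\tau .
$$
Then $H$ decreases rapidly in $t$, uniformly in $x$, and
$(H-\tilde\cL H)(x,t)=u(x)\hat b(t)$ on $K\times{\bf R}$. So
$\int\Psi(x,t)u(x)\hat b(t)\,d\mu\,dt=0$ for all such $u$ and $b$ and all
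$\Psi\in\mathcal Z$. The functions $\hat b$ form a translation invariant
family, and it follows that the Arveson spectrum of the flow of weights is
contained in $E\cup-E$. Isolated points of the spectrum are eigenvalues, and
the eigenvalues of an ergodic flow form a group. The spectrum is therefore a
discrete subgroup of ${\bf R}$, and the flow is trivial or periodic. This
proves (i).

It also shows that $\lambda<1$ exactly when $\mathcal Z$ contains a function
$f(x)e^{i\tau t}$ with $\tau\ne0$ and $|f|=1$, that is, when the equation in
(ii) has a measurable solution $f$. Let us see that $f$ agrees almost
everywhere with a continuous function if $K$ is minimal. Let $h$ be as in
Proposition \ref{local}(i). Its zero set $N$ satisfies $T^{-1}N\subset N$. If
$N$ were non-empty, $\bigcap_nT^{-n}N$ would be an element of $\cI$ smaller
than $K$. So $h>0$. Now $fh\in L^1(\mu)$ is fixed by $\cL_{-s(\tau)\varphi}$.
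The Abel means in Proposition \ref{abel}(i) are contractions of $L^1(\mu)$, and
on a dense subspace they converge to elements of a finite-dimensional subspace
of $C(K)$. Hence they do so on all of $L^1(\mu)$, and the fixed vector $fh$
lies in $C(K)$. So $f$ is continuous, and the equation holds on all of $K$.
Multiplying it along a periodic orbit shows that the sum of $\varphi$ over the
orbit lies in $(2\pi/\tau\beta){\bf Z}$, which gives the last assertion.
\end{proof}

\end{document}
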